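\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)},nosep}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ST}{\mathrm{S}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rule}{\mathrm{Rule}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\eps}{\varepsilon_{\Omega+1}}
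\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{Sharp Kreisel--L\'evy-type theorems for Kripke--Platek\\ and other set theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shu and Rathjen showed that the soundness schema of Kripke--Platek set theory with infinity (KP) amounts to transfinite induction along the class ordering $\eps$. We characterise $\Pi_m$ soundness for every $m\geq2$. For $m\geq4$ it is equivalent to $\Pi_{m-2}$ induction along $\eps$. This is an instance of a theorem about all finite extensions of a weak set theory with set induction. For $m=3$ it is equivalent to the totality of a relativised fast-growing hierarchy, and for $m=2$ to the totality of the Bachmann--Howard collapse $\vartheta\colon\eps\to\Omega$. The bound $m\geq4$ is optimal: $\Pi_1$ induction along $\eps$ is unprovable in KP, even with $\Pi_2$ soundness added, but it does not imply the consistency of KP.
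\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Kreisel and L\'evy \cite{KL68} identifies the soundness (uniform reflection) schema of Peano arithmetic with transfinite induction along $\varepsilon_0$. The identification holds level by level: for $n\geq1$,
\[
\RFN_{\Pi_{n+2}}(\PA)\equiv\TI_{\Pi_n}(\varepsilon_0)\quad\text{over }\PA.
\]
See \cite{Lei83,Ono87} for refinements of this kind, and \cite{Fri22} for their counterpart in second order arithmetic. Shu and Rathjen \cite{SR22} carried the theorem over to set theory. Writing $\Omega$ for the order type of the class of ordinals, they proved
\begin{equation}\label{eq:SR}
\RFN(\KP)\equiv\TI(\eps)\quad\text{over }\KP,
\end{equation}
and they observed that separation and collection of bounded complexity may be added. Throughout, KP includes infinity and set induction for all formulas.

Equivalence \eqref{eq:SR} compares two full schemata. We determine what happens at the individual levels. Let $\B$ be the weak base theory of Definition \ref{def:B}, which has neither collection nor power set, and let $\ST$ be $\B$ with set induction. Our first result (Theorem \ref{thm:levels}) is that, for every $n\geq1$ and every $\Sigma_{n+2}$ sentence $\sigma$,
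\[
\RFN_{\Pi_{n+2}}(\ST+\sigma)\equiv\TI_{\Pi_n}(\eps)\quad\text{over }\B+\sigma .
\]
This contains \eqref{eq:SR} and its extensions in \cite{SR22}. For KP it applies when $n\geq2$. Theorem \ref{thm:low} supplies the two levels below, so that over KP we have
\begin{align*}
\RFN_{\Pi_{n+2}}(\KP)&\equiv\TI_{\Pi_n}(\eps)\qquad(n\geq2),\\
\RFN_{\Pi_3}(\KP)&\equiv\text{the fast-growing hierarchy over each total $\Delta_0$ relation is total},\\
\RFN_{\Pi_2}(\KP)&\equiv\text{the collapsing function $\vartheta\colon\eps\to\Omega$ is total}.
\end{align*}

The analogy with arithmetic suggests that the first line should hold for $n=1$ too. It does not, and no other $\Delta_1$ ordering repairs it (Proposition \ref{prop:L}). Nor is $\TI_{\Pi_1}(\eps)$ simply a theorem of KP. We show (Theorem \ref{thm:indep} and Corollary \ref{cor:position}) that
\[
\KP+\RFN_{\Pi_2}(\KP)\nvdash\TI_{\Pi_1}(\eps)
\qquad\text{and}\qquad
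\KP+\TI_{\Pi_1}(\eps)\nvdash\Con(\KP).
\]
The one level that we do not characterise is $\RFN_{\Pi_1}(\KP)$, which is a consistency statement.

The proof of Theorem \ref{thm:levels} follows the pattern of \cite{Lei83,Ono87,Fri22}. In place of the recursive set functions of \cite{SR22} we use Buchholz's finite notations for infinite derivations \cite{Buc91,Buc97}, with sets as labels. This removes the need for collection and keeps the induction formula simple.

The closest predecessor of the $\Pi_2$ result is the bound of Cook and Rathjen \cite{CR16} on the provably total set functions of KP. Pakhomov \cite{Pak18} has also outlined an analysis of KP through iterated reflection and fast-growing functions. Our statement turns bounds of this kind into an equivalence provable in KP. Related equivalences, for the existence of transitive models, are due to Freund \cite{Fre19,Fre20}.

Our independence proof takes a union of admissible classes along a final segment of an ordering. This idea occurs in Lubarsky's model of KP without $\Pi_2$ set reflection \cite[\S3]{Lub02}. His model is an $\omega$-model, so it satisfies $\RFN(\KP)$ and hence $\TI(\eps)$. Ours has to be nonstandard, and we obtain it from Theorem \ref{thm:levels} and G\"odel's second theorem.

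Section \ref{sec:prelim} fixes the definitions, and Section \ref{sec:wo} derives induction from soundness. Sections \ref{sec:inf} and \ref{sec:sound} give the converse. Section \ref{sec:low} treats the levels $\Pi_2$ and $\Pi_3$, and Section \ref{sec:indep} contains the independence results.

\section{Preliminary definitions}\label{sec:prelim}

The language has $\in$ and $=$. Formulas are in negation normal form, and bounded quantifiers abbreviate $\forall x(x\notin t\vee A)$ and $\exists x(x\in t\wedge A)$. We put $\Sigma_0=\Pi_0=\Delta_0$. A $\Sigma_{n+1}$ formula is a $\Pi_n$ formula preceded by a possibly empty block of existential quantifiers, and $\Pi_{n+1}$ is dual. These classes are cumulative and closed under subformulas.

\begin{defn}\label{def:B}
A set $u$ is \textbf{adequate} if
\begin{enumerate}
\item $u$ is transitive, its elements satisfy extensionality and foundation, and $\omega\in u$;
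\item $u$ is closed under a fixed finite basis of the rudimentary functions;
\item for each $x\in u$, some transitive $t\ni x$ belongs to $u$, as does the rank function on $t$.
\end{enumerate}
This is a $\Delta_0$ condition. The theory $\B$ has one axiom, the $\Pi_2$ sentence
\[
\forall x\forall x'\exists y\,\beta(x,x',y),\qquad\text{where $\beta$ says that $y$ is adequate and $x,x'\in y$}.
\]
The theory $\ST$ is $\B$ together with set induction for all formulas.
\end{defn}

The theory $\B$ proves pair, union, infinity and $\Delta_0$-separation. In KP, closing off in $\omega$ steps gives a $\Sigma_1$ function $\cl$ such that $\cl(x)$ is adequate, contains $x$, and has rank at most $\max(\rank x,\omega)+\omega$. Thus $\KP\vdash\B$.

Call an operation \textbf{finitary} if it is defined by recursion on finite objects (numbers, sequences and trees, with arbitrary sets as labels) and inspects the labels only through $\in$, $=$ and rank. Induction on $\omega$ is available in $\B$ for every formula relativised to an adequate set $u$. Hence $\B$ proves that a finitary operation is total, that $u$ is closed under it, and that $u$ computes it correctly. In particular it is $\Delta_1$.

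Truth of $\Delta_0$ sentences with set constants can also be computed in any adequate set containing the constants, so it is $\Delta_1$. For each $n\geq1$ this gives the usual $\Pi_n$ and $\Sigma_n$ truth predicates, whose Tarski conditions are provable in $\B$.

Let $\delta(x,y,p)$ be the $\Delta_0$ formula saying that $y$ is adequate, contains $x$ and $p$, and contains a witness for $x$ to the binary $\Delta_0$ relation with parameters coded by $p$. Put
\[
A(t,p):\equiv(\forall x\in t)\exists y\,\delta(x,y,p),\qquad
\Coll:\equiv\forall t\forall p\,\bigl(\neg A(t,p)\vee\exists z\,A^z(t,p)\bigr),
\]
where $A^z$ restricts $y$ to $z$. Then $\Coll$ is logically equivalent to a $\Pi_3$ sentence, and $\KP=\ST+\Coll$, provably in $\B$.

\begin{defn}
For $m\geq1$, the \textbf{soundness principle} $\RFN_{\Pi_m}(T)$ states that every $\Pi_m$ sentence provable in $T$ is true. The schema $\RFN(T)$ consists of these sentences for all $m$.
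\end{defn}

Since numerals are definable, this agrees with the usual uniform schema. Allowing set constants, with their true $\Delta_0$ properties as axioms, changes nothing, because the finitely many properties used in a proof can be made into a hypothesis.

\begin{defn}
For a linear ordering $Y$, let $\omega^Y$ consist of the finite weakly decreasing sequences from $Y$. They are ordered lexicographically, a proper initial segment being smaller. The \textbf{natural sum} $\#$ merges two such sequences. Put
\[
X_0=(\ON\cup\{\Omega\})\times\omega,\qquad X_{k+1}=\omega^{X_k},\qquad E_k=X_0+\dots+X_k,
\]
where $\Omega$ is a symbol placed above all ordinals and $X_0$ is ordered lexicographically. The ordering $(\eps,\prec)$ is the ordered sum of all the $X_k$. For $a\in\eps$, let $a^*$ be the largest ordinal occurring in $a$ as the first entry of a pair, or $0$ if there is none.

For an ordering $Y$, the sentence $\TI(Y,\varphi)$ is the universal closure of
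\[
(\forall a\in Y)\bigl((\forall b\prec a)\varphi(b)\to\varphi(a)\bigr)\to(\forall a\in Y)\varphi(a).
\]
If the hypothesis holds, $\varphi$ is \textbf{progressive}. The schema $\TI_{\Pi_n}(Y)$ allows $\Pi_n$ formulas $\varphi$, and $\TI(Y)$ allows all formulas.
\end{defn}

This presentation is finitary and needs no ordinal arithmetic. In KP, we read $(\xi,m)$ as $\omega\cdot\xi+m$ and sequences as Cantor normal forms. This gives a $\Delta_1$ isomorphism with the notations below $\eps$ in \cite{SR22}, taken up to equality of value. So over KP the schemata $\TI_{\Pi_n}(\eps)$, $n\geq1$, do not depend on the presentation.

If $\lambda$ is an $\varepsilon$-number, reading $\Omega$ as $\lambda$ maps $\{a\mid a^*<\lambda\}$ isomorphically onto $\varepsilon_{\lambda+1}$, and this map respects ordinal arithmetic. In particular, for $\gamma\in\ON$,
\begin{equation}\label{eq:coeff}
(\Omega\cdot a+\gamma)^*<\lambda\iff a^*<\lambda\text{ and }\gamma<\lambda .
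\end{equation}

\section{Provable well-orderings}\label{sec:wo}

We use Gentzen's jump, as in \cite[\S3]{SR22}.

\begin{lem}\label{lem:gentzen}
$\B$ proves that $\ST\vdash\TI(E_k,\varphi)$ for all $k\in\omega$ and all formulas $\varphi$.
\end{lem}
\begin{proof}
Induction along $X_0$ follows from set induction on the first entry, with a side induction on the second. Suppose that $\varphi$ is progressive on $\omega^Y$. Define
\[
I(s):\equiv(\forall t\prec s)\varphi(t),\qquad
J(y):\equiv\forall s\,\bigl(I(s)\wedge s^\frown\langle y\rangle\in\omega^Y\to I(s^\frown\langle y\rangle)\bigr).
\]
Then $J$ is progressive on $Y$. To see this, assume $J(y')$ for all $y'\prec y$, assume $I(s)$, and let $t\prec s^\frown\langle y\rangle$. If $t\prec s$, then $\varphi(t)$ holds. Otherwise $t=s^\frown\langle y_1,\dots,y_j\rangle$ with $j\geq0$ and all $y_i\prec y$. Induction on $j$ gives $I(t)$, and hence $\varphi(t)$.

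So $\TI(Y,J)$ yields $J(y)$ for all $y$. Induction on the length of $t$ then gives $I(t)$ and $\varphi(t)$ for all $t\in\omega^Y$.

Repeating this $k$ times produces a proof of $\TI(X_k,\varphi)$. The proofs for $X_0,\dots,X_k$ combine into one for their sum. The construction is primitive recursive in $k$ and $\varphi$, so $\B$ verifies it.
\end{proof}

\begin{cor}\label{cor:easy}
$\B+\RFN_{\Pi_{n+2}}(\ST)\vdash\TI_{\Pi_n}(\eps)$ for every $n\geq1$.
\end{cor}
\begin{proof}
If $\varphi$ is $\Pi_n$, then its progressiveness is $\Pi_{n+1}$, and $\TI(E_k,\varphi)$ is $\Pi_{n+2}$ uniformly in $k$. Soundness gives $\forall k\,\TI(E_k,\varphi)$. The $E_k$ are initial segments which exhaust $\eps$.
\end{proof}

\section{The infinitary proof system}\label{sec:inf}

This section is carried out in $\B$. Sentences may contain a constant for any set. Each sentence $C$ is regarded as a conjunction or a disjunction of sentences $C_i$:
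\begin{itemize}[nosep]
\item a true literal is the empty conjunction, and a false literal is the empty disjunction;
\item $C_0\wedge C_1$ and $C_0\vee C_1$ have the indices $0,1$;
\item $\forall x\,F(x)$ and $\exists x\,F(x)$ have all sets $i$ as indices, with $C_i=F(i)$.
\end{itemize}
Let $\rk C\in\omega$ be the height of the syntax tree of $C$. Then $\rk C_i<\rk C=\rk\neg C$. The inferences are as follows.
\[
\begin{array}{l|l|l|l}
\text{inference}&\text{principal formula}&\text{premises}&\text{minor formulas}\\\hline
\bigwedge_C&\text{a conjunction }C&\text{all indices }i\text{ of }C&C_i\\
\bigvee^j_C&\text{a disjunction }C\text{ with an index }j&0&C_j\\
\Cut_C&\text{none}&0,1&C,\ \neg C\\
\Rep&\text{none}&0&\text{none}
\end{array}
\]

We shall define a class of \textbf{codes}. A code $d$ has an end sequent $\End(d)$, which is a finite set of sentences, and a last inference $\Rule(d)$. It has a code $d[i]$ for each premise $i$ of that inference. It also has a level $\ell(d)\in\omega$, a height $o(d)\in X_{\ell(d)}\subseteq\eps$ and a degree $\deg d\in\omega$. All these operations will be finitary. We say that $d$ is \textbf{correct} if the following hold for all premises $i$.
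\begin{enumerate}[label=(C\arabic*)]
\item The principal formula, if any, lies in $\End(d)$. Every member of $\End(d[i])$ lies in $\End(d)$ or is the $i$th minor formula.
\item $\ell(d[i])=\ell(d)$ and $o(d[i])\prec o(d)$.
\item $\deg d[i]\leq\deg d$, and $\rk C<\deg d$ if $\Rule(d)=\Cut_C$.
\end{enumerate}

\subsection{Embedding}

Finite proofs are written in a Tait calculus with cut. A \emph{logical} initial sequent contains $L,\neg L$, or $x=x$, or $x\neq y,\neg L(x),L(y)$, where $L$ is a literal. The other initial sequents contain an instance of set induction, written as $H\vee\forall x\,F(x)$ with
\[
G(x):\equiv\forall y(y\notin x\vee F(y)),\qquad H:\equiv\exists x(G(x)\wedge\neg F(x)).
\]

A node of a finite proof $p$, together with a finite assignment of sets to variables, is a code of level $0$. Unassigned variables take the value $\emptyset$. The end sequent is the sequent at that node under the assignment, and the last inference is read off from $p$. At a universal inference, the $i$th premise assigns $i$ to the eigenvariable. A logical initial sequent contains a true literal $L$, and we use $\bigwedge_L$ for the first one. The height is $(\Omega,3+h)$, where $h$ is the height of the subproof at the node. The degree is the least number exceeding the ranks of all cut formulas of $p$.

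At an induction axiom we use $\Rep$, with the first line of the table below as premise. Here the parameters of $F$ have been replaced by their values. Let $q$ be the canonical cut-free logical proof of $\neg F(x),F(x)$, and let $h$ be its height. Its nodes with assignments are treated as above, but are tagged and given the heights $(0,j)$, $j\leq h$, according to the heights of their subproofs.
\[
\begin{array}{c|l|l|l|l}
&\text{end sequent}&\text{principal formula}&\text{premises}&\text{height}\\\hline
1&H\vee\forall xF&H\vee\forall xF&\text{line }2&(\Omega,2)\\
2&H\vee\forall xF,\ \forall xF&H\vee\forall xF&\text{line }3&(\Omega,1)\\
3&H,\ \forall xF&\forall xF&\text{line 4, all }x&(\Omega,0)\\
4&H,\ F(x)&H&\text{line }5&(\rank x,h+4)\\
5&H,\ F(x),\ G(x)\wedge\neg F(x)&G(x)\wedge\neg F(x)&\text{line 6; root of }q&(\rank x,h+3)\\
6&H,\ G(x)&G(x)&\text{line 7, all }y&(\rank x,h+2)\\
7&H,\ y\notin x\vee F(y)&y\notin x\vee F(y)&\text{see below}&(\rank x,h+1)
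\end{array}
\]
If $y\in x$, the premise of line 7 is line 4 for $y$. Otherwise it is the true literal $y\notin x$, with height $(0,0)$. Each of these nodes is named by a finite tuple consisting of $F$, a line number and the relevant sets. These tuples are the remaining codes of level $0$, and they have degree $0$. Inspection shows that all codes of level $0$ are correct.

\subsection{Cut elimination}

The other codes are formal terms, as in \cite{Buc97}. If $d$ is a code, then $\El(d)$ is a code of level $\ell(d)+1$, with
\[
\End(\El(d))=\End(d),\qquad o(\El(d))=\langle o(d)\rangle,\qquad\deg\El(d)=\max(\deg d-1,0).
\]
If $\Rule(d)=\Cut_C$, its last inference is $\Rep$, with premise $\Red_C(\El(d[0]),\El(d[1]))$. Otherwise its last inference is $\Rule(d)$, with premises $\El(d[i])$.

If $d_0,d_1$ are codes of the same level $k\geq1$ and $C$ is a sentence, then $d=\Red_C(d_0,d_1)$ is a code of level $k$, with
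\begin{gather*}
\End(d)=(\End(d_0)\setminus\{C\})\cup(\End(d_1)\setminus\{\neg C\}),\\
o(d)=o(d_0)\mathbin{\#}o(d_1),\qquad\deg d=\max(\rk C,\deg d_0,\deg d_1).
\end{gather*}
Its last inference is given by the first case that applies.
\begin{enumerate}
\item If $C$ is not principal in $\Rule(d_0)$, then $\Rule(d)=\Rule(d_0)$ and $d[i]=\Red_C(d_0[i],d_1)$.
\item If $\neg C$ is not principal in $\Rule(d_1)$, then $\Rule(d)=\Rule(d_1)$ and $d[i]=\Red_C(d_0,d_1[i])$.
\item Otherwise one of the two inferences is a $\bigwedge$ and the other is a $\bigvee^j$. Put $(i_0,i_1)=(j,0)$ if $\Rule(d_0)$ is the $\bigwedge$, and $(i_0,i_1)=(0,j)$ if not. Then $\Rule(d)=\Cut_{C_j}$, and
\[
d[0]=\Red_C(d_0[i_0],d_1),\qquad d[1]=\Red_C(d_0,d_1[i_1]).
\]
\end{enumerate}
These clauses are recursions on the build-up of the term, so the operations are finitary.

\begin{lem}\label{lem:codes}
$\B$ proves the following. Every code is correct. If a sequent $\Gamma(\vec x)$ has a finite proof, then for all sets $\vec c$ there is a code of degree $0$ with end sequent $\Gamma(\vec c)$.
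\end{lem}
\begin{proof}
We prove correctness by induction on the term, inside an adequate set containing the code and the premise index. Condition (C1) is immediate from the definition of the end sequents.

For $\El(d)$ with $\Rule(d)=\Cut_C$, condition (C2) holds because $\langle a\rangle\mathbin{\#}\langle b\rangle\prec\langle c\rangle$ whenever $a,b\prec c$. Condition (C3) holds because $\rk C\leq\deg d-1$. The other cases for $\El$ are inherited from $d$.

For $\Red_C$, condition (C2) follows from the strict monotonicity of $\#$. The only new cut is in case (iii), and there $\rk C_j<\rk C\leq\deg d$.

For the last assertion, take the code of the root of the finite proof under the assignment $\vec c$. If its degree is $r$, apply $\El$ to it $r$ times.
\end{proof}

By (C3), a code of degree $0$ does not end in a cut, and its premises again have degree $0$.

\section{Soundness from transfinite induction}\label{sec:sound}

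\begin{lem}\label{lem:hard}
$\B+\TI_{\Pi_n}(\eps)\vdash\RFN_{\Pi_{n+2}}(\ST)$ for every $n\geq1$.
\end{lem}
\begin{proof}
We have $\Pi_n$ induction on $\omega$, and hence $\Sigma_n$ induction on $\omega$ by the usual reversal. Thus, for $m\in\omega$ and $\pi\in\Pi_{n-1}$, the statement $(\forall i<m)\exists x\,\pi(i,x)$ is equivalent to the existence of a finite sequence of witnesses. It follows that $\Sigma_n$ is closed under $\forall i<m$, and that $\Pi_n$ is closed under $\exists i<m$.

Suppose that $\ST\vdash\forall\vec x\,\psi(\vec x)$, where $\psi\in\Sigma_{n+1}$, and that $\psi(\vec c)$ is false. Both members of $\Xi=\{\neg\B,\psi(\vec c)\}$ are false $\Sigma_{n+1}$ sentences. Let $K$ consist of the sentences obtained from them by instantiating an initial part, possibly empty, of the leading existential block. Membership in $K$ is a finitary condition, and every member of $K$ is false. Consider the statement
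\begin{quote}
$\Phi(a)$: if $d$ is a code of degree $0$ and height $a$, and each member of $\End(d)$ is in $K$ or is $\Pi_n$, then $\End(d)$ contains a true $\Pi_n$ sentence.
\end{quote}
Its hypothesis is $\Delta_1$, so $\Phi$ is $\Pi_n$ by the first paragraph.

We claim that $\Phi$ is progressive. Let $d$ be a counterexample to $\Phi(a)$. It suffices to find a premise that is also a counterexample. For $\Rep$, take $d[0]$. Otherwise there is a principal formula $C$.

If $C$ is $\Pi_n$, then it is false, and the minor formulas are $\Pi_n$. For $\bigwedge_C$ choose a false one; for $\bigvee_C^j$ the minor formula is false already. If $C$ is not $\Pi_n$, then it lies in $K$ and begins with a quantifier of the leading block. The minor formula is then in $K$, and so is false. In each case (C1)--(C3) give a counterexample of smaller height.

Hence $\Phi(a)$ holds for all $a$. But Lemma \ref{lem:codes} provides a code of degree $0$ with end sequent $\Xi$, a contradiction.
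\end{proof}

\begin{thm}\label{thm:levels}
Let $n\geq1$, and let $\sigma$ be a sentence equivalent in $\B$ to a $\Sigma_{n+2}$ sentence. Then
\[
\RFN_{\Pi_{n+2}}(\ST+\sigma)\equiv\TI_{\Pi_n}(\eps)\quad\text{over }\B+\sigma.
\]
In particular, $\RFN_{\Pi_{n+2}}(\KP)\equiv\TI_{\Pi_n}(\eps)$ over KP for all $n\geq2$.
\end{thm}
\begin{proof}
If $\ST+\sigma$ proves a $\Pi_{n+2}$ sentence $\varphi$, then $\ST$ proves a $\Pi_{n+2}$ form of $\sigma\to\varphi$. So over $\B+\sigma$ the principles $\RFN_{\Pi_{n+2}}(\ST+\sigma)$ and $\RFN_{\Pi_{n+2}}(\ST)$ are equivalent. Now apply Corollary \ref{cor:easy} and Lemma \ref{lem:hard}. For KP take $\sigma=\Coll$, which is $\Pi_3$ and hence $\Sigma_4$.
\end{proof}

\begin{cor}\label{cor:full}
If $T=\ST+\sigma$ for any sentence $\sigma$, then $\RFN(T)\equiv\TI(\eps)$ over $\B+\sigma$.\qed
\end{cor}

Separation and collection of bounded complexity are finitely axiomatisable by means of the truth predicates. So the corollary includes the extensions in \cite{SR22}.

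The class $\Sigma_{n+2}$ in the theorem cannot be replaced by $\Pi_{n+2}$. Indeed, $\TI_{\Pi_n}(\eps)$ is itself axiomatised by one $\Pi_{n+2}$ sentence $\sigma$, and $\ST+\sigma$ does not prove its own consistency.

\section{The levels $\Pi_2$ and $\Pi_3$}\label{sec:low}

In this section we argue in KP. The first definition is the collapsing function of \cite{RW93}, with the class of all ordinals in the role of $\Omega$.

\begin{defn}
For $a\in\eps$, let $\vartheta(a)$ be the least $\varepsilon$-number $\lambda>a^*$, if there is one, such that $\vartheta(b)$ is defined and below $\lambda$ for all $b\prec a$ with $b^*<\lambda$.
\end{defn}

The relation $\vartheta(a)=\lambda$ is defined by recursion on $\lambda$, so it is $\Delta_1$. The totality of $\vartheta$ is therefore a $\Pi_2$ sentence.

The second definition imitates the fast-growing hierarchies of \cite{BCW94}. We use a relation rather than a function, because KP has no means of choosing witnesses.

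\begin{defn}
Let $R(x,y)$ be a $\Delta_0$ relation with parameters. For adequate $u,v$ and $a\in\eps$, put $u\ll_a v$ if
\begin{enumerate}
\item $u\in v$ and $(\forall x\in u)(\exists y\in v)R(x,y)$;
\item for each $b\in u$ with $b\prec a$ there are $w_1,w_2,w_3\in v$ such that $u\ll_b w_1\ll_b w_2\ll_b w_3$.
\end{enumerate}
The principle $\FG(R)$ states that for all $a$ and all adequate $u$ there is a $v$ with $u\ll_a v$. We call $R$ \textbf{total} if $\forall x\exists y\,R(x,y)$. The relation that always holds is denoted by $\top$.
\end{defn}

This is an $\in$-recursion on $v$, so $\ll$ is $\Delta_1$, uniformly in a code for $R$. If $u\ll_a v$ and $b\preceq a$, then $u\ll_b v$. By induction on $v$, if $u$ is adequate and $u\in u'\ll_a v$, then $u\ll_a v$.

\begin{lem}\label{lem:prog}
KP proves that the following properties of $a$ are progressive:
\begin{enumerate}
\item $\vartheta(a)$ is defined;
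\item for a given total $R$, every adequate $u$ has a $v$ with $u\ll_a v$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $\vartheta(b)$ is defined for all $b\prec a$. For each ordinal $\gamma$, the $b\prec a$ with $b^*<\gamma$ form a set. By $\Sigma$-replacement there is a least $\varepsilon$-number $g(\gamma)>\gamma$ above all their $\vartheta$-values. Then $\sup_{j<\omega}g^j(a^*)$ meets the requirements on $\lambda$.

(ii) For each $b\in u$ with $b\prec a$, three uses of the hypothesis give $w_1,w_2,w_3$. Collect such triples into a set, and collect $R$-witnesses for the elements of $u$. Let $v$ be an adequate set containing both collections and $u$.
\end{proof}

\begin{lem}\label{lem:theta}
KP proves that if $\vartheta$ is total, then $\FG(\top)$ holds.
\end{lem}
\begin{proof}
Let $u$ be adequate. Put $U_0=u$ and $U_{\xi+1}=\cl(U_\xi)$, and take unions at limits. Each $U_\xi$ is adequate and has rank at most $\rank u+\omega\cdot\xi$. So if $\lambda>\rank u$ is an $\varepsilon$-number, the ordinals in $U_\lambda$ are below $\lambda$.

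Let $f_a(\lambda)=\vartheta(\Omega\cdot a+\lambda)$. By \eqref{eq:coeff}, this is an $\varepsilon$-number above $\lambda$. We show by induction on the ordinal $f_a(\lambda)$ that
\[
U_\lambda\ll_a U_{f_a(\lambda)}\qquad\text{for all $a$ and all $\varepsilon$-numbers }\lambda>\rank u .
\]
Let $b\in U_\lambda$ with $b\prec a$, so that $b^*<\lambda$. Put $\lambda_0=\lambda$ and $\lambda_{j+1}=f_b(\lambda_j)$. We have $\Omega\cdot b+\lambda_j\prec\Omega\cdot a+\lambda$. If $\lambda_j<f_a(\lambda)$, then $(\Omega\cdot b+\lambda_j)^*<f_a(\lambda)$ by \eqref{eq:coeff}, and so $\lambda_{j+1}<f_a(\lambda)$ by the definition of $\vartheta$. Hence the sets $w_j=U_{\lambda_j}$, $j=1,2,3$, belong to $U_{f_a(\lambda)}$. By the induction hypothesis they form the required chain.

Finally, $u\in U_\lambda$ gives $u\ll_a U_{f_a(\lambda)}$.
\end{proof}

The converse direction is an asymmetric interpretation. It uses set induction, but no induction along $\eps$.

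\begin{lem}\label{lem:bound}
KP proves the following. If $R(x,y,p)$ is $\Delta_0$ and $\KP\vdash\forall p\exists x\forall y\,\neg R(x,y,p)$, then $\FG(R(\cdot,\cdot,c))$ fails for every set $c$.
\end{lem}
\begin{proof}
Fix $c$ and suppress it. Lemma \ref{lem:codes} gives a code of degree $0$ whose end sequent $\Xi$ consists of
\[
\exists x\exists x'\forall y\,\neg\beta(x,x',y),\qquad
\exists t\exists p\,\bigl(A(t,p)\wedge\forall z\,\neg A^z(t,p)\bigr),\qquad
\exists x\forall y\,\neg R(x,y).
\]
The first two are $\neg\B$ and $\neg\Coll$. Say that a sentence is \textbf{refuted at} $(u,v)$ if at least one of the following applies.
\begin{enumerate}[label=(\alph*)]
\item It arises from a member of $\Xi$ by instantiating zero or more leading existential quantifiers, and it does not begin with $\forall$.
\item It is $\Delta_0$ and false.
\item It is $\forall y\,D(y)$ with $D\in\Delta_0$, and $D(y)$ is false for some $y\in u$.
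\item It has one of the forms $A(t,p)$, $\ x\notin t\vee\exists y\,\delta(x,y,p)$, $\ \exists y\,\delta(x,y,p)$, and it becomes false when $y$ is restricted to $v$.
\end{enumerate}
This property persists when $u$ grows and $v$ shrinks. We prove by $\in$-induction on $v$:
\begin{quote}
There are no $u$ and no code $d\in u$ of degree $0$ such that $u\ll_{o(d)}v$ and all members of $\End(d)$ are refuted at $(u,v)$.
\end{quote}
Every member of $\Xi$ falls under (a), so this claim contradicts $\FG(R)$.

Suppose that $u,d$ are a counterexample. Since $u$ is adequate, it contains $\Rule(d)$, the constants of $\End(d)$, and $d[i]$ and $o(d[i])$ for all premises $i\in u$. Given one or two such premises, let $b\prec o(d)$ be their maximal height, and choose
\[
u\ll_b w_1\ll_b w_2\ll_b w_3\qquad\text{with }w_1,w_2,w_3\in v .
\]
The members of $\End(d)$ remain refuted at each of $(u,w_1)$, $(w_1,w_2)$ and $(w_2,w_3)$. To contradict the induction hypothesis, it is enough to find a premise $i\in u$ whose minor formula, if any, is refuted at one of these pairs. For $\Rep$ there is nothing to do. Otherwise consider the clause that applies to the principal formula.

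In case (b), a $\bigvee$ has a false minor formula. A $\bigwedge$ has a false minor formula with index in $u$, because $u$ is transitive and the quantifiers are bounded. In case (c), use the counterexample $y\in u$ as the index.

In case (d), for $A(t,p)$ choose an $x\in t$ with no witness in $v$. For the disjunction, both disjuncts are refuted at $(u,v)$. For $\exists y\,\delta$, the chosen index lies in $u\subseteq v$, so the minor formula is false.

In case (a), the minor formula may again fall under (a). There are three other possibilities.
\begin{itemize}[nosep]
\item The minor formula is $\forall y\,\neg\beta(x,x',y)$ with $x,x'\in u$. Then $y=u\in w_1$ refutes it at $(w_1,w_2)$.
\item The minor formula is $\forall y\,\neg R(x,y)$ with $x\in u$. Then $w_1$ contains a counterexample, so it is refuted at $(w_1,w_2)$.
\item The principal formula is $A(t,p)\wedge\forall z\,\neg A^z(t,p)$. If $A^{w_1}(t,p)$ is false, the first conjunct is refuted at $(u,w_1)$. If it is true, then $z=w_1\in w_2$ refutes the second conjunct at $(w_2,w_3)$.\qedhere
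\end{itemize}
\end{proof}

\begin{thm}\label{thm:low}
The following hold over KP.
\begin{enumerate}
\item $\RFN_{\Pi_3}(\KP)$ is equivalent to the statement that $\FG(R)$ holds for every total $\Delta_0$ relation $R$ with parameters.
\item $\RFN_{\Pi_2}(\KP)$, the totality of $\vartheta$, and $\FG(\top)$ are all equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemmas \ref{lem:gentzen} and \ref{lem:prog}, KP verifies that for each $k$ it proves the statement restricted to $a\in E_k$. The restricted statement is $\Pi_3$, so soundness gives it for all $k$.

Conversely, after contracting quantifier blocks, a provable $\Pi_3$ sentence has the form $\forall p\exists x\forall y\,\neg R(x,y,p)$. If it fails at $p=c$, then $R(\cdot,\cdot,c)$ is total. So $\FG(R(\cdot,\cdot,c))$ holds, contrary to Lemma \ref{lem:bound}.

(ii) In the same way, $\RFN_{\Pi_2}(\KP)$ implies that $\vartheta$ is total on every $E_k$. Lemma \ref{lem:theta} then gives $\FG(\top)$. Finally, suppose that a provable sentence $\forall p\exists x\,\neg R(x,p)$ fails at $p=c$. Regard $R$ as having a dummy variable $y$. Then $R(\cdot,\cdot,c)$ always holds, so Lemma \ref{lem:bound} refutes $\FG(\top)$.
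\end{proof}

\section{Independence of $\Pi_1$ transfinite induction}\label{sec:indep}

We first show that no principle of $\Pi_1$ induction can capture the two levels of Section \ref{sec:low}.

\begin{prop}\label{prop:L}
Let $Y$ be a class that KP proves to be a $\Delta_1$ linear ordering, defined without parameters.
\begin{enumerate}
\item If $\KP+\TI_{\Pi_1}(Y)$ is consistent, it does not prove $\RFN_{\Pi_2}(\KP)$.
\item $\KP+V=L$ proves $\TI_{\Pi_1}(\eps)$. Hence $\KP+\TI_{\Pi_1}(\eps)$ does not prove $\Con(\KP)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\WF(Y)$ be the $\Pi_1$ sentence saying that $Y$ has no descending $\omega$-sequence. It follows from $\TI_{\Pi_1}(Y)$. Under $V=L$ the converse holds: given a nonempty $\Sigma_1$ subclass of $Y$ without a least element, $\Sigma$-recursion with $<_L$-least witnesses produces a descending sequence.

Now $\WF(Y)$ passes down to $L$, and arithmetic is absolute. So every arithmetical theorem of $\KP+\TI_{\Pi_1}(Y)$ is a theorem of $\KP+\WF(Y)$.

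For (i), note that $\WF(Y)$ and $\RFN_{\Pi_2}(\KP)$ together imply $\Con(\KP+\WF(Y))$, and apply G\"odel's second theorem. For (ii), KP proves $\WF(\eps)$, since any set of notations embeds into some ordinal $\varepsilon_{\lambda+1}$.
\end{proof}

It remains to show that $V=L$ cannot be dropped. We shall take a failure of induction of high complexity and make it $\Sigma_1$ by passing to an inner model. The next lemma provides the inner models. It is proved in a generic extension of $L$, which is harmless because we only use it to obtain a consistency statement.

We use the standard fact that set forcing preserves admissibility \cite{Ers90,Mat15}: if $\cA\in L$ is admissible, $P\in\cA$ is a forcing and $G$ is $P$-generic over $L$, then $\cA[G]$ is admissible and has the same ordinals as $\cA$.

\begin{lem}\label{lem:family}
In a generic extension of $L$ there is a transitive model $N_0$ of KP with the following property. There are a family of classes $(M_b)_{b\in\eps}$, definable in $N_0$ with parameters, and a $\Sigma_1$ formula $\chi$ with parameters in every $M_b$, such that in $N_0$:
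\begin{enumerate}
\item each $M_b$ is transitive, contains all ordinals, and satisfies $\B+\Coll$;
\item $M_c\subseteq M_b$ whenever $b\prec c$;
\item for $b,c\in\eps$, we have $M_b\models\chi(c)$ if and only if $b\preceq c$.
\end{enumerate}
\end{lem}
\begin{proof}
Work in $L$, and let $\kappa=\omega_1$. Choose $s\colon\kappa\to\kappa$ such that each fibre $W_\xi=s^{-1}\{\xi\}$ is stationary. Let $\theta>\kappa$ be least such that $\cA=L_\theta[s]$ is admissible and satisfies ``every set has size at most $\kappa$''.

The $\Sigma_1$ hull of $\kappa\cup\{\kappa,s\}$ in $\cA$ is transitive, because each nonempty element is the range of a function on $\kappa$ in the hull. So the hull is some $L_{\theta'}[s]$. Being transitive and $\Sigma_1$-elementary, it is admissible and satisfies the same size condition. Thus $\theta'=\theta$. The $\Sigma_1$ Skolem function therefore yields a partial surjection $h\colon\kappa\to\cA$ which is $\Sigma_1$ over $\cA$ in $\kappa,s$.

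For $Y\subseteq\kappa$, let $P_Y$ be the countable support product, over $\xi\in Y$, of the following forcings: the closed bounded subsets of $\kappa$ disjoint from $W_\xi$, ordered by end extension. Then $P_\kappa\in\cA$. Let $G$ be $P_\kappa$-generic over $L$. It adds a club $D_\xi$ disjoint from $W_\xi$ for each $\xi$. Put $N_0=\cA[G]$. For $Y\in\cA$ with $Y\subseteq\kappa$, put
\[
D_Y=\{(\xi,\zeta)\mid\xi\in Y,\ \zeta\in D_\xi\},\qquad\cA_Y=L_\theta[s,D_Y].
\]
These are admissible inner models of $N_0$ which include $\cA$ and increase with $Y$. We claim that
\begin{equation}\label{eq:button}
\cA_Y\text{ contains a club in $\kappa$ disjoint from }W_\eta\iff\eta\in Y .
\end{equation}
If $\eta\in Y$, take $D_\eta$. Now let $\eta\notin Y$, and let $q\in P_Y$ force that $\dot D$ is a club in $\kappa$. Choose a countable elementary submodel of a large $H_\mu$ which contains these objects and meets $\kappa$ in an ordinal $\nu\in W_\eta$. Take a descending sequence below $q$ in the submodel that meets all its dense sets. Form the coordinatewise union, and add $\nu$ at each coordinate in $Y\cap\nu$. The result is a condition, since $\nu\notin W_\xi$ for $\xi\in Y$, and it forces $\nu\in\dot D$. So $W_\eta$ stays stationary in $L[G\cap P_Y]\supseteq\cA_Y$, which proves \eqref{eq:button}.

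For $b\in\eps$, as computed in $\cA$, let
\[
Y_b=\{\xi<\kappa\mid h(\xi)\in\eps\text{ and }b\preceq h(\xi)\}.
\]
This class is $\Sigma_1$ over $\cA$, uniformly in $b$. Let $Y_{b,\alpha}\in\cA$ be the part of it witnessed in $L_\alpha[s]$. By $\Sigma$-collection, every subset of $Y_b$ that belongs to $\cA$ is included in some $Y_{b,\alpha}$. Define
\[
M_b=\bigcup_{\alpha<\theta}\cA_{Y_{b,\alpha}} .
\]
Property (ii) follows from $Y_c\subseteq Y_b$.

The class $M_b$ is transitive and contains all ordinals. It satisfies $\B$, which is $\Pi_2$. Suppose that $M_b\models A(t,p)$. The relation $y\in\cA_{Y_{b,\alpha}}$ is $\Sigma_1$ over $N_0$. By $\Sigma$-collection in $N_0$, a single $\cA_{Y_{b,\alpha}}$ contains $t$, $p$ and a witness for each $x\in t$. As this model is admissible, it contains a $z$ with $A^z(t,p)$. This proves (i).

Let $\chi(c)$ say that, for some $\xi<\kappa$, some level $L_\alpha[s]$ witnesses $h(\xi)=c$, and some club in $\kappa$ is disjoint from $W_\xi$. This is $\Sigma_1$ in $\kappa,s$. By \eqref{eq:button}, $M_b\models\chi(c)$ exactly when $c=h(\xi)$ for some $\xi\in Y_b$. Since $h$ is onto, this means $b\preceq c$.
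\end{proof}

\begin{thm}\label{thm:indep}
$\KP+\RFN_{\Pi_2}(\KP)$ does not prove $\TI_{\Pi_1}(\eps)$.
\end{thm}
\begin{proof}
Let $T$ be KP together with three sentences:
\begin{enumerate}[label=(\alph*)]
\item for some values of the parameters, the formulas of Lemma \ref{lem:family} define a family and a predicate satisfying (i)--(iii);
\item for all values of the parameters and all $t,p,b_0$, the class
\[
Z(t,p,b_0)=\{b\preceq b_0\mid M_b\not\models A(t,p)\}
\]
is empty or has a least element;
\item $\vartheta$ is total.
\end{enumerate}
The transitive model $N_0$ satisfies $\TI(\eps)$, since its $\eps$ is a true well-ordering. So it satisfies (b), and it satisfies (c) by Lemma \ref{lem:prog}. Thus $T$ is consistent.

By Corollary \ref{cor:full}, $T+\TI(\eps)$ proves $\Con(T)$. By G\"odel's second theorem, $T$ has a model $N$ in which $\TI(\eps)$ fails. Closing a counterexample upwards, we obtain in $N$ a definable nonempty final segment $X$ of $\eps$ with no least element. Fix parameters as in (a), and define in $N$
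\[
M=\bigcup_{b\in X}M_b .
\]

We check that $M\models\KP$. It is a definable transitive class of $N$, so it inherits set induction. It satisfies $\B$, being the union of a chain of transitive models of $\B$.

For $\Coll$, suppose that $M\models A(t,p)$, and choose $b_0\in X$ with $t,p\in M_{b_0}$. If $b\notin X$, then $M\subseteq M_b$ by (ii), and so $M_b\models A(t,p)$. Hence $Z(t,p,b_0)\subseteq X$. This class is empty or has a least element, whereas $X$ has no least element. So some $b\in X$ with $b\preceq b_0$ lies outside it. Then $M_b\models A(t,p)$, and $\Coll$ in $M_b$ provides a $z\in M_b\subseteq M$ with $A^z(t,p)$.

The models $M$ and $N$ have the same ordinals, so they have the same $\eps$. They also have the same $\vartheta$, whose graph is $\Delta_1$ in KP. By (c) and Theorem \ref{thm:low}, $M\models\RFN_{\Pi_2}(\KP)$.

Finally, $\chi$ is $\Sigma_1$, so (iii) gives
\[
M\models\chi(c)\iff(\exists b\in X)\,b\preceq c\iff c\in X .
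\]
Thus in $M$ the $\Pi_1$ formula $\neg\chi$ is progressive along $\eps$ but does not hold everywhere.
\end{proof}

\begin{cor}\label{cor:position}
Over KP, the principle $\TI_{\Pi_1}(\eps)$ follows from $\RFN_{\Pi_3}(\KP)$, does not follow from $\RFN_{\Pi_2}(\KP)$, and does not imply $\RFN_{\Pi_1}(\KP)$. In particular, it is not equivalent to $\RFN_{\Pi_m}(\KP)$ for any $m$.
\end{cor}
\begin{proof}
Combine Corollary \ref{cor:easy}, Theorem \ref{thm:indep} and Proposition \ref{prop:L}(ii).
\end{proof}

By Theorem \ref{thm:levels}, $\TI_{\Pi_1}(\eps)$ is nevertheless a soundness principle: it is equivalent to $\RFN_{\Pi_3}(\ST)$. So the $\Pi_3$ soundness of the collection-free theory $\ST$ is provable in $\KP+V=L$, but not in KP.

For the remaining principle $\RFN_{\Pi_1}(\KP)$, Theorem \ref{thm:low} suggests a candidate: that the Bachmann--Howard term system over each ordinal has no descending sequence. We have not proved this equivalence.

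\end{document}
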